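\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{hypo}[prop]{Assumption}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Sp{\mathbb S}
\def\d{\partial}
\def\e{\varepsilon}
\def\op{\mathrm{op}}
\def\re{\mathrm{Re}\,}
\def\uu{\underline u}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\sN{\mathsf N}
\def\sY{\mathsf Y}
\def\sT{\mathsf T}
\def\sX{\mathsf X}

\title{On weak hyperbolicity and Sobolev well-posedness:\\ quasilinear systems entering the hyperbolic region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-order quasilinear systems, of any size and in any dimension $d$, whose principal symbol has Jordan blocks at $t=0$ that split transversally into real eigenvalues. We prove local well-posedness for hyperbolic data in $H^m$, $m>d/2+4/3$, and propagation of Gevrey regularity of every index. The solution loses $1/3$ of a derivative uniformly in time, and $1/6$ at positive times. Both losses are optimal, and $d/2+4/3$ cannot be lowered for Lipschitz solutions. For two equations in one dimension we go below the Lipschitz class and find the exact range, $m>5/3$.
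\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for systems of the form
\begin{equation}\label{sys}
\d_tu+\sum_{1\le j\le d}A_j(t,x,u)\d_{x_j}u=f(t,x,u),\qquad u(0)=u_0,
\end{equation}
where $x\in\T^d=(\R/2\pi\mathbb Z)^d$, $u\in\R^N$, and $A_j$, $f$ are real and smooth. At $t=0$ the principal symbol $A=\sum_jA_j\xi_j$ has real spectrum, but it may have Jordan blocks.

Our starting point is the semilinear model
\begin{equation}\label{model}
\d_tu=\begin{pmatrix}0&1\\ a(t,x)&0\end{pmatrix}\d_xu+F(t,x,u)u,\qquad a=(t+|x-x_0|^2)\,e(t,x),
\end{equation}
with $e>0$ near $(0,x_0)$. Morisse \cite[Theorem 1]{Mo3} proved an energy estimate for \eqref{model} in Gevrey spaces of index $\sigma\ge1/2$, where index $\sigma$ means that derivatives of order $k$ grow like $R^kk!^{1/\sigma}$. That paper presents $1/2$ as the expected threshold. It leaves open the quasilinear case, and in particular the Euler equations with a Van der Waals law.

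We show that there is no Gevrey threshold, and we solve the quasilinear problem in Sobolev spaces.

\subsection{Background: weakly hyperbolic equations}

Gevrey well-posedness for $\d_t^2-a(t)\d_x^2$ with $a\ge0$ goes back to Colombini, Jannelli and Spagnolo \cite{CJS}. General weakly hyperbolic systems are treated in Gevrey classes by Colombini, Nishitani and Rauch \cite{CNR}. These results do not use the sign of $\d_ta$.

More is known when $\d_ta>0$ at the zeros of $a$. Linear scalar second-order equations are then well-posed in $C^\infty$ for all lower order terms, by a theorem of Oleinik \cite{Ol}. This is the simplest case of effective hyperbolicity; see \cite{IP,Ni2}, and \cite{Ni1} for systems. We therefore claim no novelty for linear $C^\infty$ well-posedness. Nonlinear effectively hyperbolic equations were solved for smooth data by Iwasaki \cite{Iw}, with the Nash--Moser method.

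Precise Sobolev results exist when the degeneracy is prescribed in advance, typically by a power of $t$. We refer to Dreher and Witt \cite{DW} for linear systems, Dreher and Reissig \cite{DR} for nonlinear equations in one dimension, and Ruan, Witt and Yin \cite{RWY} for semilinear Tricomi equations. Particular one-dimensional equations with data on a degenerate line have been solved by hodograph methods, see \cite{HSo} and its references. A different degeneracy, located at a fixed point in space, is studied by Hu and Sugiyama \cite{HSu}.

\subsection{Background: loss of hyperbolicity}

Non-real eigenvalues at $t=0$ make \eqref{sys} ill-posed \cite{Me1}, \cite[Theorem 1.2]{LNT}. Following \cite{LMX}, Lerner, Nguyen and Texier considered data with real spectrum for which the characteristic polynomial $P$ has a double root satisfying
\begin{equation}\label{bad}
\d_tP\,\d_\lambda^2P>0\qquad\text{at }t=0 .
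\end{equation}
They proved Hadamard instability near any smooth solution with this property, if the other eigenvalues are simple \cite[Theorem 1.3]{LNT}. See also \cite{Mo2,NT}. They observed that the opposite sign keeps the spectrum real. Our main assumption is this opposite sign.

\subsection{Current result}

To our knowledge, Theorem \ref{th.main} is the first well-posedness result for general quasilinear systems under that condition with the optimal loss and at the Lipschitz level of regularity. The set on which the eigenvalues cross is arbitrary, and it depends on the datum.

The loss of derivatives falls on the datum only. A source term costs an integrable factor $t^{-1/2}$ and no derivative, so no Nash--Moser scheme is needed. To prove this we reduce each dyadic block to an abstract equation $v''+h^{-2}\cA(t)v=0$, and we symmetrize it by functional calculus. This avoids symbol classes adapted to $a$, and it works with $C^{1+\gamma}$ coefficients.

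Several ingredients are borrowed. The frequency-dependent perturbation of $a$ comes from \cite{CJS} and is also used in \cite{Mo3}. The scale $t\sim|\xi|^{-2/3}$ is classical for the Tricomi equation \cite{Ya}. Correcting the adiabatic energy by a cross term is in the spirit of Tarama \cite{Tar}; see also \cite{CDFM}.

\section{Main assumptions and results}

We write $\|\cdot\|_r$ for the $H^r(\T^d)$ norm, $\|\cdot\|$ for the $L^2$ norm or an operator norm, and $|\cdot|_\infty$ for the sup norm. A datum $u_0$ is \emph{hyperbolic} if $A(0,x,u_0(x),\xi)$ has real spectrum for all $(x,\xi)$.

Fix a reference datum $\uu\in C^1(\T^d)$ and put $\uu_1=f(0,x,\uu)-\sum_jA_j(0,x,\uu)\d_{x_j}\uu$. For a function $b$ of $(t,x,u)$ and possibly other variables, set
\[
b^0=b(0,x,\uu(x)),\qquad \dot b=(\d_tb)^0+(\d_ub)^0\cdot\uu_1 .
\]
Thus $\dot b$ is the initial time derivative of $b$ along the formal solution. Let $P=\det(\lambda-A)$.

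\begin{hypo}[Sign condition]\label{H1}
The datum $\uu$ is hyperbolic. For all $x$ and all $\xi\ne0$, every multiple root of $P^0(x,\xi,\cdot)$ satisfies $\dot P\,\d_\lambda^2P^0<0$.
\end{hypo}

The proof uses only the following weaker property, which allows higher multiplicities.

\begin{hypo}[Block structure]\label{H2}
The datum $\uu$ is hyperbolic. For each $(x_*,\xi_*)\in\T^d\times\Sp^{d-1}$ there are finitely many non-vanishing matrices $\Pi_k$ and real scalars $\mu_k$, $a_k$, smooth in $(t,x,u,\xi)$ near $(0,x_*,\uu(x_*),\xi_*)$ with $|\xi|=1$, such that
\begin{equation}\label{block}
\sum_k\Pi_k=I,\qquad \Pi_k\big((A-\mu_k)^2-a_k\big)=0,
\end{equation}
and $\max(a_k^0,\dot a_k)>0$ at $(x_*,\xi_*)$ for each $k$.
\end{hypo}

Lemma \ref{l.H1H2} shows that Assumption \ref{H1} implies Assumption \ref{H2}.

\begin{theo}\label{th.main}
Let $s>d/2+1$, and let $\uu\in H^{s+1/3}$ satisfy Assumption \ref{H2}. There are $T>0$ and a neighborhood $\mathcal V$ of $\uu$ in $H^{s+1/3}$ such that, for every hyperbolic $u_0\in\mathcal V$, problem \eqref{sys} has a solution $u\in C([0,T],H^s)$, unique among Lipschitz solutions. For $r\ge s$ and $0\le t\le T$,
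\begin{equation}\label{main}
\|u(t)\|_r+t^{1/4}\|u(t)\|_{r+1/6}\le C_r\big(1+\|u_0\|_{r+1/3}\big).
\end{equation}
The map $u_0\mapsto u$ is continuous from the hyperbolic data of $\mathcal V$ to $C([0,T],H^s)$. Two such solutions satisfy
\begin{equation}\label{lip}
\|u(t)-\tilde u(t)\|_r\le C\|u_0-\tilde u_0\|_{r+1/3},\qquad 0\le r\le s-1 .
\end{equation}
\end{theo}

\begin{theo}\label{th.gevrey}
Let $\sigma\in(0,1]$. In Theorem \ref{th.main}, assume that $u_0$ is Gevrey of index $\sigma$, and that $A_j$, $f$ are Gevrey of index $\sigma$ in $(x,u)$, uniformly for bounded $(t,u)$. Then there are $H,K,\rho_0>0$ such that, on the same interval $[0,T]$,
\[
\|\d_x^\alpha u(t)\|_s\le H\big(\rho_0e^{-K\sqrt t}\big)^{1-|\alpha|}\,|\alpha|!^{1/\sigma},\qquad|\alpha|\ge1 .
\]
\end{theo}

In the setting of \eqref{model}, two equations in one dimension, we can let the gradient be unbounded as $t\to0$.

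\begin{theo}\label{th.1d}
Let $d=1$, $N=2$, $s>4/3$, and let $\uu\in H^{s+1/3}$ satisfy Assumption \ref{H1}. There are $T>0$ and a neighborhood $\mathcal V$ of $\uu$ in $H^{s+1/3}$ such that, for every hyperbolic $u_0\in\mathcal V$, problem \eqref{sys} has a solution on $[0,T]$ satisfying \eqref{main}. It is unique among continuous solutions with $t^{1/4}\d_xu$ bounded, and \eqref{lip} holds with $r=0$.
\end{theo}

\begin{theo}\label{th.sharp}
\emph{(a)} In every dimension there is a linear system satisfying Assumption \ref{H2} for which \eqref{main} fails if either Sobolev index on the left is increased. For this system and each $m<d/2+4/3$, some datum in $H^m$ has no Lipschitz solution on any interval $[0,T]$.

\emph{(b)} For \eqref{model} with $F=0$, the bound $\sup_{[0,T]}\|u(t)\|\lesssim\|u_0\|_m$ fails for all $m<1/3$.

\emph{(c)} For the system
\begin{equation}\label{psys}
\d_tv=\d_x\tilde w+1,\qquad\d_t\tilde w=v\,\d_xv,
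\end{equation}
the datum $0$ satisfies Assumption \ref{H1}. There are smooth data, which also satisfy it, that tend to $0$ in $H^{5/3}$ while the lifespans of their smooth solutions tend to $0$. Hence Theorem \ref{th.1d} is false for $s\le4/3$.
\end{theo}

We add some comments.

\begin{itemize}
\item \emph{The model.} The solutions in \cite{Mo3} have compact support in a ball where $1/2\le e\le2$. Take a Gevrey cut-off $0\le\chi\le1$ supported in that ball, equal to $1$ near $x_0$ and near the support of the solution. Replace $a$ by $\chi a+1-\chi$ and $F$ by $\chi F$, and periodize; the period plays no role. Then $P=\lambda^2-a\xi^2$, and Assumption \ref{H1} holds for every datum. So all Gevrey indices are reached, with no structural condition on $F$. Unlike \cite{Mo3}, we do not track the initial Gevrey radius. Smoothness in $t$ is only a convenience: the estimates use at most two time derivatives of $A$ and one of $f$, and none of $f$ in the semilinear case.

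\item \emph{Van der Waals gases.} Consider, in any dimension and for $\rho>0$,
\[
\d_t\rho+\mathrm{div}(\rho V)=0,\qquad \d_tV+V\cdot\nabla V+\rho^{-1}p'(\rho)\nabla\rho=0 .
\]
For $|\xi|=1$, \eqref{block} holds with $\Pi_1=\mathrm{diag}(1,\xi\xi^{T})$, $\mu_1=V\cdot\xi$, $a_1=p'(\rho)$ and, if $d\ge2$, $\Pi_2=I-\Pi_1$, $\mu_2=V\cdot\xi-1$, $a_2=1$. A nonnegative function has zero gradient at its zeros. Assumption \ref{H2} therefore holds as soon as the datum satisfies
\[
p'(\rho)\ge0,\qquad\text{and}\qquad p''(\rho)\,\mathrm{div}\,V<0\ \text{ wherever }\ p'(\rho)=0 .
\]

\item \emph{The assumptions.} If $A$ depends on $u$, a neighborhood of $\uu$ may contain non-hyperbolic data, and these must be excluded by \cite{Me1}. The sign in Assumption \ref{H1} cannot be reversed, by the instability under \eqref{bad}.

\item \emph{What is not proved.} We do not treat degenerate transitions, where $a_k^0=\dot a_k=0$. For $d\ge2$ or $N\ge3$, we do not decide whether possibly non-Lipschitz solutions exist for data in $H^m$ with $d/2+7/6<m\le d/2+4/3$.
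\end{itemize}

\section{Proof of the energy estimate}\label{s.energy}

Let $h$ run over $1,1/2,1/4,\dots$, and let $I=\sum_h\Delta_h$ be a Littlewood--Paley decomposition. For $h<1$, $\Delta_h=\varphi(hD)$ with $\varphi\ge0$ supported in $1/2\le|\xi|\le2$. Throughout the paper,
\[
\theta=\theta(t)=t+h^{2/3},\qquad\text{so that}\qquad h\theta^{-3/2}\le1,\qquad\int_0^\infty h^{1/3}\theta^{-3/2}\,dt=2 .
\]

\begin{prop}\label{p.lin}
Let $J=[t_0,t_1]\subset[0,1]$, $0<\gamma<1$ and $L=\d_t+\sum_jA_j(t,x)\d_{x_j}$. Assume that \eqref{block} holds on $J\times\T^d\times\Sp^{d-1}$, with real $\mu_k$, $a_k$ and
\[
a_k\ge ct,\qquad 0<c\le1 .
\]
Assume that $A$, $\Pi_k$, $\mu_k$, $a_k$ and all their $\xi$-derivatives belong to $C^{1+\gamma}(J\times\T^d)$, uniformly in $\xi$. Then for $y$ Lipschitz in time with values in $L^2$, and $y_h=\Delta_hy$,
\begin{equation}\label{dyadic}
\theta(t)^{1/4}\|y_h(t)\|\lesssim h^{-1/6}\|y_h(t_0)\|+\int_{t_0}^t\theta^{-1/4}\|Ly_h\|\,dt' .
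\end{equation}
The constant depends only on $d$, $N$, $c$, $\gamma$, the number of blocks and finitely many of the above norms.
\end{prop}

\subsection{An abstract Tricomi system}

\begin{lemma}\label{l.abs}
Let $\cA(t)$ and $G(t)$, $t\in J$, be $C^1$ families of bounded operators on a Hilbert space, with $\cA$ self-adjoint and
\begin{equation}\label{abs.hyp}
ct-C_0h^{2/3}\le\cA\le C_0,\qquad\|\cA'-G\|\le C_0\theta^\gamma,\qquad\|G\|+\theta\|G'\|\le C_0 .
\end{equation}
If $v'=-\frac ihw+f_1$ and $w'=-\frac ih\cA v+f_2$, then
\[
\theta(t)^{1/4}\|v(t)\|\lesssim h^{-1/6}\big(\|v(t_0)\|+\|w(t_0)\|\big)+\int_{t_0}^t\theta^{-1/4}\big(\|f_1\|+\|f_2\|\big)\,dt',
\]
with a constant depending only on $c$, $C_0$ and $\gamma$.
\end{lemma}

\begin{proof}
\emph{The energy.} For a large constant $\Theta$, put
\begin{equation}\label{beta}
\beta=\Theta h^{4/3}/\theta,\qquad B=\cA+\beta .
\end{equation}
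Since $c\theta/2+\beta\ge\sqrt{2c\Theta}\,h^{2/3}$, we have
\begin{equation}\label{lower}
B\ge\underline b:=c\theta/2+\Lambda h^{2/3},\qquad\Lambda=\sqrt{2c\Theta}-c-C_0 .
\end{equation}
Let $S=B^{1/2}$. It is $C^1$ in $t$ by the holomorphic functional calculus. The map $Y\mapsto SY+YS$ is invertible on bounded operators, with inverse
\[
\cL X=\int_0^\infty e^{-rS}Xe^{-rS}\,dr,\qquad\|\cL X\|\le\tfrac12\,\underline b^{-1/2}\|X\| .
\]
Set $\zeta=S^{-1}w$, $z_\pm=v\pm\zeta$ and $Y=\cL\cL G$. With a scalar product that is linear in its first argument, define
\[
E=\langle Sv,v\rangle+\langle S\zeta,\zeta\rangle,\qquad E_\sharp=\re\big(ih\langle Yz_+,z_-\rangle\big).
\]
We have $\|z_+\|\|z_-\|\le\|v\|^2+\|\zeta\|^2\le\underline b^{-1/2}E$, hence $|E_\sharp|\le C_0\Lambda^{-3/2}E$. Fix $\Theta$ so that $|E_\sharp|\le E/2$. From now on constants may depend on $\Theta$. In particular
\[
\|v\|+\|\zeta\|\lesssim\theta^{-1/4}E^{1/2},\qquad\|Sv\|\lesssim E^{1/2},\qquad\|B'\|\lesssim1 .
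\]
Differentiating $S^2=B$ and $S\,\cL X+\cL X\,S=X$ gives
\[
S'=\cL B',\qquad(\cL X)'=\cL\big(X'-S'\,\cL X-\cL X\,S'\big).
\]
It follows that
\[
\|S'\|+\|\cL G\|\lesssim\theta^{-1/2},\qquad\|(\cL G)'\|\lesssim\theta^{-3/2},\qquad\|Y\|\lesssim\theta^{-1},\qquad\|Y'\|\lesssim\theta^{-2}.
\]

\emph{Time derivative of the energy.} Write $w'=-\frac ihBv+\tilde f_2$ with $\tilde f_2=f_2+\frac ih\beta v$, and let $\phi=\|f_1\|+\|\tilde f_2\|$. We differentiate $E=\langle Sv,v\rangle+\langle S^{-1}w,w\rangle$. The terms in $1/h$ cancel, because $\langle w,Sv\rangle+\langle Sv,w\rangle$ is real. Therefore
\begin{align*}
E'&=\langle S'v,v\rangle-\langle S'\zeta,\zeta\rangle+2\re\langle f_1,Sv\rangle+2\re\langle\tilde f_2,\zeta\rangle\\
&=\re\langle(\cL B')z_+,z_-\rangle+O(\theta^{-1/4}\phi E^{1/2}).
\end{align*}

\emph{The corrector.} We have $z_\pm'=\mp\frac ihSz_\pm+r_\pm$, where
\[
r_\pm=f_1\pm S^{-1}(\tilde f_2-S'\zeta),\qquad\|r_\pm\|\lesssim\theta^{-1/2}\phi+\theta^{-5/4}E^{1/2}.
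\]
As $YS+SY=\cL G$, we obtain
\[
E_\sharp'=\re\langle(\cL G)z_+,z_-\rangle+O\big(h\theta^{-5/2}E+h\theta^{-7/4}\phi E^{1/2}\big).
\]

\emph{Conclusion.} We subtract, and use
\[
\|B'-G\|\lesssim\theta^\gamma+h^{4/3}\theta^{-2},\qquad\|\tilde f_2-f_2\|\lesssim h^{1/3}\theta^{-5/4}E^{1/2}.
\]
Since $h^{4/3}\theta^{-3}\le h\theta^{-5/2}\le h^{1/3}\theta^{-3/2}$, the result is
\[
(E-E_\sharp)'\lesssim\big(\theta^{\gamma-1}+h^{1/3}\theta^{-3/2}\big)E+\theta^{-1/4}\big(\|f_1\|+\|f_2\|\big)E^{1/2}.
\]
The coefficient of $E$ is integrable, uniformly in $h$. Also $E(t_0)^{1/2}\lesssim h^{-1/6}(\|v(t_0)\|+\|w(t_0)\|)$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p.lin}}

For $h=1$ the estimate follows from Gronwall's lemma, so let $h<1$. We use the semiclassical Weyl quantization $\op$ and Lemma \ref{l.calc}. Extend $\Pi_k$, $\mu_k$, $a_k$ by homogeneity in $\xi$, of degrees $0$, $1$, $2$. Take cut-offs $\psi(\xi)$, $\psi_1(\xi)$ with values in $[0,1]$ and supports in $1/8\le|\xi|\le8$, such that $\psi=1$ on $\mathrm{supp}\,\varphi$ and $\psi_1=1$ on $\mathrm{supp}\,\psi$. Put
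\[
v_k=\op(\psi\Pi_k)y_h,\qquad w_k=\op\big(\psi\Pi_k(A-\mu_k)\big)y_h .
\]
Then $\sum_kv_k=y_h$. We fix $k$, drop it from the notation, and set
\[
\tilde a=\psi_1(a-1),\qquad\cA=1+\op(\tilde a),\qquad M=\op(\psi_1\mu).
\]
Both operators are self-adjoint. By \eqref{block},
\[
\Pi A=\mu\Pi+\Pi(A-\mu),\qquad\Pi(A-\mu)A=\mu\Pi(A-\mu)+a\Pi .
\]
Lemma \ref{l.calc}(ii) gives $\d_ty_h=-\frac ih\op(\psi_1A)y_h+Ly_h+O(\|y_h\|)$, and then
\begin{equation}\label{vw}
v'=-\tfrac ih(Mv+w)+f_1,\qquad w'=-\tfrac ih(Mw+\cA v)+f_2,
\end{equation}
with $\|f_1\|+\|f_2\|\lesssim\|y_h\|+\|Ly_h\|$.

Let $U$ be the unitary solution of $U'=-\frac ihMU$, $U(t_0)=I$. Passing to $U^*v$, $U^*w$ and $U^*\cA U$ removes $M$ from \eqref{vw}. Moreover
\[
(U^*XU)'=U^*\big(X'+\tfrac ih[M,X]\big)U .
\]
So it is enough to check \eqref{abs.hyp} with $X'$ replaced by $X'+\frac ih[M,X]$.

Since $1+\tilde a\ge ct/64$, Lemma \ref{l.calc}(iv) gives $\cA\ge ct/64-Ch^{2/3}$. By Lemma \ref{l.calc}(iii),
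\[
\cA'+\tfrac ih[M,\cA]=\op(q)+O(h^\gamma),\qquad q=\d_t\tilde a+\{\psi_1\mu,\tilde a\}.
\]
The symbol $q$ and its $\xi$-derivatives are bounded in $C^\gamma(J\times\T^d)$. Let $q^\sharp(t)$ be the mollification in $x$ of $q(t_0)$ at scale $\theta(t)$. In the norms of Lemma \ref{l.calc},
\begin{equation}\label{moll}
[q-q^\sharp]_0\lesssim\theta^\gamma,\qquad[q^\sharp]_0\lesssim1,\qquad[q^\sharp]_1+[\d_tq^\sharp]_0\lesssim\theta^{-1}.
\end{equation}
Take $G=\op(q^\sharp)$. As $h\le\theta$, the second condition in \eqref{abs.hyp} holds. The third follows from \eqref{moll} and Lemma \ref{l.calc}(i),(ii).

We apply Lemma \ref{l.abs} and sum over $k$:
\[
\theta(t)^{1/4}\|y_h(t)\|\lesssim h^{-1/6}\|y_h(t_0)\|+\int_{t_0}^t\theta^{-1/4}\big(\|y_h\|+\|Ly_h\|\big)\,dt' .
\]
Since $\theta^{-1/2}\le t^{-1/2}$ is integrable, Gronwall's lemma gives \eqref{dyadic}. \qed

\subsection{Summation over frequencies}

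For a sequence $g=(g_h)$ in $L^2$, put $\|g\|_r^2=\sum_hh^{-2r}\|g_h\|^2$. For functions and for sequences, put
\[
\|\cdot\|_{r,t}=\|\cdot\|_r+t^{1/4}\|\cdot\|_{r+1/6}.
\]
We have $h^{-1/6}\theta^{1/4}\simeq1+t^{1/4}h^{-1/6}$ and $\theta^{-1/4}\le t^{-1/2}\theta^{1/4}$. Multiplying \eqref{dyadic} by $h^{-r-1/6}$ and using Minkowski's inequality, we get
\begin{equation}\label{sum1}
\|y(t)\|_{r,t}\lesssim\|y(t_0)\|_{r+1/3}+\int_{t_0}^t\tau^{-1/2}\|(Ly_h(\tau))_h\|_{r,\tau}\,d\tau .
\end{equation}
As $\theta$ is increasing, \eqref{dyadic} also gives
\begin{equation}\label{sum2}
\|y_h(t)\|\lesssim h^{-1/3}\|y_h(t_0)\|+\int_{t_0}^t\tau^{-1/2}\|Ly_h(\tau)\|\,d\tau .
\end{equation}
Finally, $Ly_h=\Delta_hLy+\sum_j[A_j,\Delta_h]\d_{x_j}y$. Suppose that the $A_j$ are bounded in $H^m$ with $m>d/2+1$, and that $y$ is bounded in $H^r$ with $0\le r\le m$. Then \eqref{sum2}, \eqref{com2} and Gronwall's lemma give
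\begin{equation}\label{sum3}
\|y(t)\|_r\lesssim\|y(t_0)\|_{r+1/3}+\int_{t_0}^t\tau^{-1/2}\|Ly(\tau)\|_r\,d\tau .
\end{equation}

\section{The nonlinear problem}

\subsection{Study of the principal symbol}

\begin{lemma}\label{l.H1H2}
Assumption \ref{H1} implies Assumption \ref{H2}.
\end{lemma}

\begin{proof}
The roots of $P^0(x_*,\xi_*,\cdot)$ are at most double. We take for $\Pi_k$ the Riesz projectors of $A$ attached to small discs centered at these roots. They are smooth and real.

For a simple eigenvalue $\lambda_k$, take $\mu_k=\lambda_k-1$ and $a_k=1$. For a double root, take $\mu_k=\frac12\mathrm{tr}(A\Pi_k)$ and $a_k=\frac12\mathrm{tr}((A-\mu_k)^2\Pi_k)$. Then \eqref{block} is the Cayley--Hamilton theorem on the range of $\Pi_k$. Moreover $P=((\lambda-\mu_k)^2-a_k)Q$ with $Q\ne0$ at the double root. At that point $\dot P\,\d_\lambda^2P^0=-2\dot a_kQ^2$, so $\dot a_k>0$.
\end{proof}

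\begin{lemma}\label{l.global}
Under Assumption \ref{H2}, there are $c,\delta\in(0,1)$ and finitely many $\Pi_k$, $\mu_k$, $a_k$ that are smooth and satisfy \eqref{block} near $\mathcal U\times\Sp^{d-1}$, where
\[
\mathcal U=\{(t,x,u):0\le t\le\delta,\ |u-\uu(x)|\le\delta\}.
\]
They have the following properties on $\mathcal U\times\Sp^{d-1}$.
\begin{itemize}
\item[(i)] $a_k\ge0$ wherever $A$ has real spectrum.
\item[(ii)] For each $(k,x,\xi)$, either $a_k\ge2c$ for all $(t,u)$, or $\d_ta_k+\d_ua_k\cdot\nu\ge2c$ for all $(t,u)$ and all $\nu$ with $|\nu-\uu_1(x)|\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The local symbols satisfy (i): since $\Pi_k\ne0$, the number $a_k$ is an eigenvalue of $(A-\mu_k)^2$. Cover $\T^d\times\Sp^{d-1}$ by finitely many small open sets $\Omega_i$ over which local symbols are defined and $\max(a_k^0,\dot a_k)>0$. Take a subordinate partition of unity $\chi_i$, and functions $\tilde\chi_i\in C_c^\infty(\Omega_i;[0,1])$ equal to $1$ on $\mathrm{supp}\,\chi_i$. For $\delta$ small, the family of all triples
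\[
\big(\chi_i\Pi_k,\ \tilde\chi_i\mu_k,\ \tilde\chi_ia_k+1-\tilde\chi_i\big)
\]
is defined near $\mathcal U\times\Sp^{d-1}$ and satisfies \eqref{block} and (i).

A new $a_k^0$ vanishes only where $\tilde\chi_i=1$ and the old one vanishes. So $\max(a_k^0,\dot a_k)>0$ everywhere, and by compactness it is at least $3c$ for some $c>0$. Property (ii) follows by uniform continuity, after reducing $\delta$.
\end{proof}

Where all $a_k$ are positive, the matrix
\[
\Sigma=\sum_k\Big(\Pi_k^*\Pi_k+a_k^{-1}(A-\mu_k)^*\Pi_k^*\Pi_k(A-\mu_k)\Big)
\]
is positive definite. By \eqref{block}, its $k$-th term multiplied on the right by $A-\mu_k$ equals $\Pi_k^*\Pi_k(A-\mu_k)+(A-\mu_k)^*\Pi_k^*\Pi_k$. Hence $\Sigma A$ is Hermitian, and the classical theory recalled in Section \ref{s.classical} applies in that region.

\subsection{Existence}\label{s.exist}

\emph{Approximate solutions.} Fix a smooth $\nu(x)$ with $|\nu-\uu_1|\le\delta$. Let $u_0$ be hyperbolic and close to $\uu$, and let $\e>0$ be small. Lemma \ref{l.global}, applied along the segment $t\mapsto(t,x,u_0+t\nu)$, gives $a_k(\e,x,u_0+\e\nu,\xi)\ge2c\e$. Replacing $u_0$ by a fine enough mollification, we obtain smooth functions $u_0^\e$, converging to $u_0$ in $H^{s+1/3}$, with
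\begin{equation}\label{approx}
a_k(\e,x,u_0^\e,\xi)\ge c\e,\qquad\|u_0^\e\|_{r+1/3}\le\|u_0\|_{r+1/3}+C_r .
\end{equation}
Let $u=u^\e$ be the smooth local solution of the equation in \eqref{sys} with $u(\e)=u_0^\e$.

Let $L$ be the linear operator with coefficients $A_j(t,x,u(t,x))$. Then $L\Delta_hu=g_h(u)$, where
\[
g_h(u)=\Delta_hf(t,x,u)+\sum_j[A_j(t,x,u),\Delta_h]\d_{x_j}u .
\]
By \eqref{com1} and Moser's estimate, for $r>0$,
\begin{equation}\label{tame}
\|g(u)\|_r\le C_r(|u|_\infty)\,(1+|\nabla u|_\infty)(1+\|u\|_r).
\end{equation}

\emph{Uniform bounds.} Fix $s'$ and $\gamma\in(0,1)$ with $d/2+1+\gamma<s'<s\le s'+1$. Suppose that
\begin{equation}\label{boot}
\|u(t)-\uu\|_{s'}\le\kappa\qquad\text{on }J=[\e,t_1]\subset[0,T].
\end{equation}
If $\kappa$ and $T\le\delta$ are small, \eqref{boot} and the equation imply $|u-\uu|\le\delta/2$ and $|\d_tu-\uu_1|\le\delta$. By \eqref{approx} and Lemma \ref{l.global}(ii), $a_k(t,x,u,\xi)\ge ct$ on $J$.

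Next, $\d_tu$ is bounded in $H^{s'-1}$. By interpolation, $u$ is bounded in $C^\gamma(J,H^{s'-\gamma})\subset C^\gamma(J,C^1)$. With \eqref{boot} and the equation, this bounds $u$ in $C^{1+\gamma}(J\times\T^d)$.

Proposition \ref{p.lin} thus applies, with constants independent of $\e$, $t_1$ and $u_0$. By \eqref{sum1} and \eqref{tame},
\[
\|u(t)\|_{r,t}\le C_r\|u_0^\e\|_{r+1/3}+C_r\int_\e^t\tau^{-1/2}\big(1+\|u(\tau)\|_{r,\tau}\big)\,d\tau ,
\]
and \eqref{main} follows on $J$. In particular $u$ is bounded in $H^s$ and $\d_tu$ in $H^{s-1}$, so $\|u(t)-u_0^\e\|_{s'}\le CT^{s-s'}$.

Choose $\mathcal V$ bounded and so small that $\|u_0^\e-\uu\|_{s'}\le\kappa/4$ for small $\e$. Choose $T$ so that $CT^{s-s'}\le\kappa/4$. Then \eqref{boot} holds with $\kappa/2$. By continuity and the continuation criterion, $u^\e$ exists on $[\e,T]$ with all these bounds.

\emph{The limit.} Extend $u^\e$ by $u_0^\e$ on $[0,\e]$. By Ascoli's theorem, a subsequence converges in $C([0,T],H^{s'})$ to a solution $u$ of \eqref{sys}. This solution satisfies \eqref{main}, and its operator $L$ satisfies the hypotheses of Proposition \ref{p.lin} on $[0,T]$. By \eqref{sum2}, \eqref{tame} and Minkowski's inequality,
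\[
\sum_hh^{-2s}\sup_{[0,T]}\|\Delta_hu\|^2<\infty .
\]
Each $\Delta_hu$ is continuous in time, so $u\in C([0,T],H^s)$.

\subsection{Uniqueness and continuity}

If $\tilde u$ is another solution, then $y=\tilde u-u$ satisfies
\begin{equation}\label{diff}
Ly=f(\tilde u)-f(u)-\sum_j\big(A_j(\tilde u)-A_j(u)\big)\d_{x_j}\tilde u .
\end{equation}
If $\tilde u$ is Lipschitz, then $\|Ly\|\lesssim\|y\|$. If $\tilde u$ is bounded in $H^s$, then $\|Ly\|_r\lesssim\|y\|_r$ for $0\le r\le s-1$. So \eqref{sum3} and Gronwall's lemma give uniqueness and \eqref{lip}.

Let hyperbolic data $u_0^n\in\mathcal V$ converge to $u_0\in\mathcal V$ in $H^{s+1/3}$. By \eqref{com2} with $r=m=s$,
\[
\|g(u^n)-g(u)\|_s\lesssim\|u^n-u\|_s .
\]
We estimate the blocks $h>\eta$ of $u^n-u$ by \eqref{lip} with $r=0$. For $h\le\eta$ we apply \eqref{sum2} to $u^n$ and to $u$ separately. This gives
\[
\|(u^n-u)(t)\|_s\lesssim\eta^{-s}\|u_0^n-u_0\|_{s+1/3}+\varpi(\eta)+\int_0^t\tau^{-1/2}\|u^n-u\|_s\,d\tau,
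\]
where
\[
\varpi(\eta)=\|(\Delta_hu_0)_{h\le\eta}\|_{s+1/3}+\int_0^T\tau^{-1/2}\|(g_h(u))_{h\le\eta}\|_s\,d\tau
\]
tends to $0$ with $\eta$. Apply Gronwall's lemma, let $n\to\infty$, and then let $\eta\to0$. This completes the proof of Theorem \ref{th.main}. \qed

\subsection{Gevrey regularity}

We prove Theorem \ref{th.gevrey} by the classical majorant method. By \eqref{main}, $u$ is smooth. Put $X=(x,u)$, $m_k=k!^{1/\sigma}(k+1)^{-2}$ and $\rho(t)=\rho_0e^{-K\sqrt t}$. We use two elementary facts. If $k_1+\dots+k_j=k$ with all $k_i\ge1$, then $j!\,k_1!\cdots k_j!\le k!$. The sum of $\prod_i(k_i+1)^{-2}$ over all such $j$-tuples is at most $16^j(k+1)^{-2}$.

Fix $n$, and suppose that on some interval $[0,t_1]$
\begin{equation}\label{gev}
\|\d_x^\alpha X\|_s\le H\rho^{1-k}m_k,\qquad1\le k=|\alpha|\le n .
\end{equation}
Let $b$ be $f$ or one of the $A_j$. By Moser's estimate, its differential $b^{(j)}(t,X)$ is a $j$-linear map on $H^s$ of norm at most $CR^jj!^{1/\sigma}$. Here $C$ and $R$ do not depend on $H$, $K$, $\rho_0$ or $n$. If $32RH\rho_0\le1$, Fa\`a di Bruno's formula gives, for $1\le k=|\alpha|\le n$,
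\begin{align*}
\|\d_x^\alpha(b(t,X))\|_s&\le Ck!\sum_{j=1}^k(RH)^j\rho^{j-k}\sum_{k_1+\dots+k_j=k}\frac{(j!\,k_1!\cdots k_j!)^{1/\sigma-1}}{\prod_i(k_i+1)^2}\\
&\le Cm_k\rho^{-k}\sum_{j\ge1}(16RH\rho)^j\le C'H\rho^{1-k}m_k .
\end{align*}
For $1\le l\le k$ we have $l!\,(k-l+1)!\le k!$, whence $\sum_{l=1}^k\binom klm_lm_{k-l+1}\le16\,km_k$. Differentiating \eqref{sys} with Leibniz' formula, we find
\[
\|L\d_x^\alpha u\|_s\le C(H)\,k\rho^{1-k}m_k .
\]
For $k\ge2$, $\int_0^t\tau^{-1/2}\rho^{1-k}\,d\tau\le\frac{2}{K(k-1)}\rho(t)^{1-k}$. So \eqref{sum3} with $r=m=s$ yields
\[
\|\d_x^\alpha u(t)\|_s\le C_1\|\d_x^\alpha u_0\|_{s+1/3}+C_2(H)K^{-1}\rho(t)^{1-k}m_k,\qquad2\le k\le n,
\]
where $C_1\ge1$ is independent of $H$, $K$, $\rho_0$ and $n$.

Choose $H$ large, and then $\rho_0\le1/(32RH)$ small, so that
\[
\sup_{[0,T]}\|\d_{x_j}X\|_s\le\tfrac12Hm_1,\qquad C_1\|\d_x^\alpha u_0\|_{s+1/3}\le\tfrac14H\rho_0^{1-k}m_k\quad(k\ge2).
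\]
Then choose $K\ge4C_2(H)/H$. With these choices \eqref{gev} holds at $t=0$ with $H/2$, and it implies itself with $H/2$ on $[0,t_1]$. By continuity it holds on $[0,T]$, for every $n$. \qed

\section{Two equations in one dimension}

We prove Theorem \ref{th.1d}. Let $\gamma=\min(s-4/3,1/6)$. Write $A_1=\mu+\sN$ with $\mu$ scalar and $\mathrm{tr}\,\sN=0$. Then $\sN^2=a$ is scalar, and the conclusions of Lemma \ref{l.global} hold with the single block $(I,\mu\xi,a\xi^2)$. We take the same approximate solutions $u=u^\e$ as in Section \ref{s.exist}.

Along $u$, put $D=\d_t+\mu\d_x$ and
\begin{equation}\label{defq}
q=D\big(a(t,x,u)\big)=(\d_ta+\mu\d_xa)(t,x,u)+\d_ua\cdot(f-\sN\d_xu).
\end{equation}
The point is that $q$ involves the gradient only through $\sN\d_xu$, which will stay bounded. Suppose that on $[\e,t_1]\subset[0,T]$
\begin{equation}\label{boot1}
|\d_xu(t)|_\infty\le t^{-1/3},\qquad|q(t)-q(\e)|_\infty\le t^{\gamma/4}.
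\end{equation}
Both inequalities are strict at $t=\e$ if $\e$ is small. For $T$ small they imply that $u$ and $q$ are bounded, that $|\d_tu|\lesssim t^{-1/3}$, and that $|u(t)-u(\e)|_\infty\lesssim t^{2/3}$.

For the datum $\uu$ at $t=0$ we have $q=\dot a+\mu\,\d_x(a^0)$, which equals $\dot a>0$ at the zeros of $a^0$. So $\max(a,q)\ge c_1>0$ at $t=\e$, if $\mathcal V$ and $\e$ are small. Also $q(\e)$ is bounded in $C^{1/6}$, because $s+1/3>5/3$. Hence, for $T$ small, on each integral curve of $D$ either $a\ge c_1/2$ throughout or $q\ge c_1/2$ throughout. With \eqref{approx} this gives $a\ge ct$, after reducing $c$.

\subsection{Energy estimate}

\begin{lemma}\label{l.1d}
Under \eqref{boot1}, the operator $L=D+\sN\d_x$ satisfies
\[
\theta(t)^{1/4}\|y_h(t)\|+\|\sN y_h(t)\|\lesssim h^{-1/6}\|y_h(\e)\|+\int_\e^t\theta^{-1/4}\|Ly_h\|\,dt' .
\]
\end{lemma}

\begin{proof}
We may assume that $h<1$ and that $y_h$ is real. All coefficients are regarded as functions of $(t,x)$. Let $a_\natural=a+\beta$, with $\beta$ as in \eqref{beta}. As in \eqref{lower}, $a_\natural\ge c\theta/2+\Lambda h^{2/3}$, where $\Lambda\to\infty$ with $\Theta$.

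Put $v=y_h$, $w=\sN v$ and $W=\d_x^{-1}v$. Then $\|W\|\le2h\|v\|$, and
\[
Dv+\d_xw=f_1,\qquad Dw+a_\natural\d_xv=f_2,\qquad DW+w=hf_3,
\]
where $f_1=Lv+(\d_x\sN)v$ and $f_2=\sN Lv+(D\sN)v+\beta\d_xv$. If $\mathcal R=\d_x^{-1}\op(\psi)$, then $hf_3=\mathcal RLv-[\mathcal R,A_1]\d_xv$. The convolution kernel of $\mathcal R$ gives $\|\mathcal R\|\lesssim h$ and $\|[\mathcal R,A_1]\|\lesssim h^2t^{-1/3}$. Therefore
\[
\phi:=\|f_1\|+\|f_2\|+\|f_3\|\lesssim\|Lv\|+\big(t^{-1/3}+\beta/h\big)\|v\| .
\]
Let $q^\sharp(t)$ be the mollification of $q(\e)$ at scale $\theta(t)$. Then $|q-q^\sharp|\lesssim\theta^{\gamma/4}$, $|q^\sharp|\lesssim1$ and $|\d_{t,x}q^\sharp|\lesssim\theta^{-1}$. Define
\[
E=\int\big(a_\natural^{1/2}|v|^2+a_\natural^{-1/2}|w|^2\big)\,dx,\qquad E_\sharp=\int\omega\,w\cdot W\,dx,\qquad\omega=\tfrac12q^\sharp a_\natural^{-3/2}.
\]
We have
\[
\int a_\natural^{-3/2}|w||W|\,dx\le2h(\inf a_\natural)^{-3/2}E ,
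\]
so we can fix $\Theta$ such that $|E_\sharp|\le E/2$.

In $E'$, the terms containing $\d_xv$ or $\d_xw$ add up to $-2\int a_\natural^{1/2}\d_x(v\cdot w)\,dx$. After an integration by parts, this is $O(t^{-1/3}\theta^{-1/2}E)$. Thus
\[
E'=\int\frac{q+\beta'}{2a_\natural^{3/2}}\big(a_\natural|v|^2-|w|^2\big)\,dx+O\big(t^{-5/6}E+\theta^{-1/4}\phi E^{1/2}\big).
\]
Similarly,
\begin{align*}
E_\sharp'={}&\int\omega\big(a_\natural|v|^2-|w|^2\big)\,dx+\int\Big((D\omega+\omega\d_x\mu)\,w+\d_x(\omega a_\natural)\,v\Big)\cdot W\,dx\\
&+\int\omega\big(f_2\cdot W+h\,w\cdot f_3\big)\,dx .
\end{align*}
Here $|D\omega|\lesssim\theta^{-1}a_\natural^{-3/2}$, since $Da_\natural=q+\beta'$ is bounded. Also $|\d_x(\omega a_\natural)|\lesssim t^{-1/3}\theta^{-3/2}$. The second integral is therefore $O((h\theta^{-5/2}+t^{-5/6})E)$, and the third is $O(\theta^{-1/4}\phi E^{1/2})$. Subtracting and inserting the bound on $\phi$, we get
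\[
(E-E_\sharp)'\lesssim\big(\theta^{\gamma/4-1}+h^{1/3}\theta^{-3/2}+t^{-5/6}\big)E+\theta^{-1/4}\|Lv\|E^{1/2}.
\]
Since $\theta^{1/4}\|v\|+\|w\|\lesssim E^{1/2}\lesssim h^{-1/6}\|v\|$, Gronwall's lemma concludes.
\end{proof}

\subsection{Conclusion}

Lemma \ref{l.1d} implies \eqref{sum1} and \eqref{sum2}. With \eqref{tame} and \eqref{boot1},
\[
\|u(t)\|_{r,t}\le C_r\|u_0^\e\|_{r+1/3}+C_r\int_\e^t\tau^{-5/6}\big(1+\|u(\tau)\|_{r,\tau}\big)\,d\tau ,
\]
which gives \eqref{main}. Since $s+1/6>3/2$, and by Lemma \ref{l.1d} again,
\begin{equation}\label{good}
|\d_xu|_\infty\lesssim t^{-1/4},\qquad\|\Delta_hu\|\lesssim h^s,\qquad\|\sN\Delta_hu\|\lesssim h^{s+1/6}.
\end{equation}
For small $T$ this improves the first inequality in \eqref{boot1}.

For the second one, write $\sN\d_x\Delta_hu=\mathcal Q\sN\Delta_hu+[\sN,\mathcal Q]\Delta_hu$, with $h<1$ and $\mathcal Q=\d_x\op(\psi)$. From $L^2$ to $L^\infty$, the operator $\mathcal Q$ has norm $O(h^{-3/2})$ and the commutator has norm $O(h^{-1/2}|\d_x\sN|_\infty)$. By \eqref{good},
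\[
\sum_{h\le t^{1/2}}|\sN\d_x\Delta_hu(t)|_\infty\lesssim\sum_{h\le t^{1/2}}\big(h^\gamma+t^{-1/4}h^{5/6}\big)\lesssim t^{\gamma/2}.
\]
The sum over the same $h$ at time $\e$ is $O(t^{1/12})$, since $u_0^\e$ is bounded in $C^{7/6}$. For the remaining part $u^\flat=\sum_{h>t^{1/2}}\Delta_hu$, Bernstein's inequality gives
\[
|(\sN\d_xu^\flat)(t)-(\sN\d_xu^\flat)(\e)|_\infty\lesssim t^{-1/2}|u(t)-u(\e)|_\infty+|\sN(t)-\sN(\e)|_\infty\lesssim t^{1/6}.
\]
By \eqref{defq}, $|q(t)-q(\e)|_\infty\lesssim t^{\gamma/2}$. For small $T$ this improves the second inequality. Hence $u^\e$ exists on $[\e,T]$ and satisfies \eqref{main} and \eqref{boot1} there.

As before, a subsequence converges in $C([0,T],H^1)$. It also converges in $C^1$ away from $t=0$. The limit $u$ is a solution satisfying \eqref{main}, $a\ge ct$, and \eqref{boot1} with $\e=0$. The proof of Lemma \ref{l.1d} applies to it with $\e=0$.

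Let $\tilde u$ be a continuous solution with $t^{1/4}\d_x\tilde u$ bounded, and let $y=\tilde u-u$. By \eqref{diff}, and by \eqref{com2} with $m=s+1/6$, we have $\|(Ly_h)_h\|_0\lesssim t^{-1/4}\|y\|$. So \eqref{sum2} gives
\[
\|y(t)\|\lesssim\|y(0)\|_{1/3}+\int_0^t\tau^{-3/4}\|y\|\,d\tau .
\]
Uniqueness and stability follow. \qed

\section{Sharpness of the exponents}

We prove Theorem \ref{th.sharp}. Let $\sY$ solve the Airy equation $\sY''+z\sY=0$ with $\sY(0)=0$ and $\sY'(0)=1$. Classically, for some $\kappa\ne0$ and $\vartheta$, as $z\to+\infty$,
\begin{equation}\label{airy}
\sY(z)=\kappa z^{-1/4}\big(\sin(\tfrac23z^{3/2}+\vartheta)+o(1)\big),\qquad\sY'(z)=\kappa z^{1/4}\big(\cos(\tfrac23z^{3/2}+\vartheta)+o(1)\big).
\end{equation}

\subsection{The loss of derivatives}

\emph{Part (a).} Take the system $\d_tv=\mathrm{div}\,w$, $\d_tw=t\nabla v$. It satisfies Assumption \ref{H2} with the projectors of the Euler example and with $(\mu_1,a_1)=(0,t)$, $(\mu_2,a_2)=(-1,1)$. For the datum $(0,\nabla\phi)$, any solution satisfies
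\[
\hat v(t,\xi)=-|\xi|^{4/3}\,\sY(|\xi|^{2/3}t)\,\hat\phi(\xi).
\]
The amplification factor is $|\xi|^{1/3}|\sY(|\xi|^{2/3}t)|$. Its supremum over $t\le T$ is of order $|\xi|^{1/3}$. At a fixed $t\in(0,1]$ it is of order $|\xi|^{1/6}$ along a sequence of frequencies, by \eqref{airy}. This proves the first claim.

Now take $\hat\phi(\xi)=|\xi|^{-d-7/3+\eta}$ for $\xi\ne0$, with $\eta>0$. Then $\nabla\phi\in H^m$ for all $m<d/2+4/3-\eta$. Let $z_0>0$ be such that $\sY>0$ on $(0,2z_0]$. At $t=z_0h^{2/3}$ and $x=0$, all terms in the Fourier series of $\Delta_hv$ have the same sign, and $|\Delta_hv|\gtrsim h^{1-\eta}$. A Lipschitz solution would satisfy $|\Delta_hv|\lesssim h$.

\emph{Part (b).} Let $\phi=\chi((x-x_0)/h)$ with $0\ne\chi\in C_c^\infty(\R)$, and let $u$ be the solution with datum $(0,\phi)$. The function $(t\phi',\phi)$ solves \eqref{model} up to the error $(0,-ta\phi'')$, whose norm is $O(t(t+h^2)h^{-2}\|\phi\|)$. By \eqref{sum3}, at $t=z_0h^{2/3}$,
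\[
\|u(t)\|\ge\big(c\,z_0h^{-1/3}-Cz_0^{5/2}h^{-1/3}-C\big)\|\phi\| .
\]
Fix $z_0$ small. Since $\|\phi\|_m\lesssim h^{-m}\|\phi\|$ for $m\ge0$, the claim follows as $h\to0$.

\subsection{Breakdown at the endpoint}

\emph{Part (c).} For \eqref{psys}, $P=\lambda^2-v\xi^2$. Any datum $(0,\tilde w_0)$ with $|\tilde w_0'|<1$ satisfies Assumption \ref{H1}. With $w=x+\tilde w$, the system reads $\d_tv=\d_xw$, $\d_tw=v\d_xv$. We use the hodograph transform. For a finitely supported real sequence $(c_n)_{n\ge1}$, put
\begin{align*}
\sT(v,w)&=v+\sum_nc_nn^{-2/3}\sY(n^{2/3}v)\cos nw,\\
\sX(v,w)&=w+\sum_nc_nn^{-1}\sY'(n^{2/3}v)\sin nw .
\end{align*}
Then $\sX_w=\sT_v$ and $\sX_v=v\sT_w$.

Let $\eta>0$ be small. By \eqref{airy}, $\sum_nn^{-4/3}\sY'(n^{2/3}\eta)^2=\infty$. We can therefore choose $(c_n)$ with
\[
\sum_nn^{4/3}c_n^2\le\eta^2,\qquad\sT_v(\eta,0)=1+\sum_nc_n\sY'(n^{2/3}\eta)=0 .
\]
The function $\sX_w(0,\cdot)-1$ is $O(\eta)$ in $H^{2/3}$, hence in $L^\infty$. So $\sX(0,\cdot)$ has a smooth inverse $w_0$, and $\tilde w_0=w_0-x$ is periodic and odd. We have
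\[
\tilde w_0'=\big(1/\sX_w(0,\cdot)-1\big)\circ w_0 .
\]
Composition with a bi-Lipschitz map is bounded on $H^{2/3}$, so $\|\tilde w_0\|_{5/3}\lesssim\eta$.

Let $(v,\tilde w)$ be a smooth solution on $[0,T]$, $T\le1$, with datum $(0,\tilde w_0)$. The functions $y_1=\sT(v,w)-t$ and $y_2=\sX(v,w)-x$ are periodic and vanish at $t=0$. By the chain rule,
\[
\d_ty_1=\d_xy_2,\qquad\d_ty_2=v\,\d_xy_1 .
\]
Since $\d_tv(0)=w_0'>0$, we have $v\gtrsim t$ on any interval $[0,t_1]$ on which $v$ is positive for $t>0$. On such an interval $y=0$, by \eqref{sum3}. If $v$ vanished at a first positive time $t$, we would get $t=\sT(0,w)=0$, which is absurd. Hence $(\sT,\sX)(v,w)=(t,x)$ on all of $[0,T]$. In particular the Jacobian $\sT_v^2-v\sT_w^2$ does not vanish on the range of $(v,w)$.

On the axis $w=0$ we have $\sX=0$, and the Jacobian equals $\sX_w^2$. By the implicit function theorem, the set of times with $w(t,0)=0$ is open. It is also closed and contains $0$, so it is $[0,T]$. The Jacobian vanishes at $(\eta,0)$, so $0\le v(t,0)<\eta$ on $[0,T]$. Finally,
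\[
T=\sT(v(T,0),0)\le\eta+\sup_{\R_+}|\sY|\sum_n|c_n|n^{-2/3}\lesssim\eta .
\]
This proves the statement on lifespans. If Theorem \ref{th.1d} held for some $s\le4/3$, then \eqref{main} would give these data smooth solutions on a fixed interval. \qed

\section{Appendices: pseudo-differential tools and classical results}

\subsection{Symbols of limited regularity}

We consider matrix symbols $p(x,\xi)$ on $\T^d\times\R^d$ that vanish for $|\xi|\ge8$. Put
\[
[p]_\varrho=\max_{|\alpha|\le d+3}\sup_\xi\|\d_\xi^\alpha p(\cdot,\xi)\|_{C^\varrho},\qquad\check p(x,z)=(2\pi)^{-d}\int e^{iz\cdot\xi}p(x,\xi)\,d\xi .
\]
Integration by parts gives $\|\check p(\cdot,z)\|_{C^\varrho}\lesssim[p]_\varrho\langle z\rangle^{-d-3}$. The semiclassical Weyl quantization is
\begin{equation}\label{weyl}
\op(p)y(x)=\int_{\R^d}\check p(x-hz/2,z)\,y(x-hz)\,dz .
\end{equation}
We write $\{p,q\}=\d_\xi p\cdot\d_xq-\d_xp\cdot\d_\xi q$. The next lemma is of a standard type; for G\aa rding inequalities with rough symbols, see Tataru \cite{Tat}.

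\begin{lemma}\label{l.calc}
The following hold uniformly for $0<h\le1$.
\begin{itemize}
\item[(i)] $\|\op(p)\|\lesssim[p]_0$, and $\op(p)^*=\op(p^*)$.
\item[(ii)] $\|\op(p)\op(q)-\op(pq)\|\lesssim h([p]_1[q]_0+[p]_0[q]_1)$. For $b=b(x)$, $\|b\,\op(q)-\op(bq)\|\lesssim h|\nabla b|_\infty[q]_0$.
\item[(iii)] For scalar $p$ and $q$, $\big\|\frac ih[\op(p),\op(q)]-\op(\{p,q\})\big\|\lesssim h^\gamma[p]_{1+\gamma}[q]_{1+\gamma}$.
\item[(iv)] If $p$ is real and scalar, then $\op(p)\ge\inf p-Ch^{2/3}[p]_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the second half of (ii) follow directly from \eqref{weyl}. With $\bar x=x-h(z+z')/2$,
\[
\op(p)\op(q)y(x)=\iint\check p(\bar x+hz'/2,z)\,\check q(\bar x-hz/2,z')\,y(x-hz-hz')\,dz\,dz' .
\]
We expand both factors at $\bar x$. The term of order zero is $\op(pq)$, which gives (ii). Since $z\check p=i(\d_\xi p)^\vee$, the term of order one is $\frac h{2i}\op(\{p,q\})$. The remainder is $O(h^{1+\gamma}[p]_{1+\gamma}[q]_{1+\gamma})$, which gives (iii).

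For (iv), let $\Gamma(x)=(\pi\ell^2)^{-d/4}e^{-|x|^2/(2\ell^2)}$ and
\[
\mathcal Wy(x',\xi)=(2\pi h)^{-d/2}\int_{\R^d}e^{-ix\cdot\xi/h}\,\Gamma(x-x')\,y(x)\,dx .
\]
By Plancherel's theorem, $\mathcal W$ is an isometry from $L^2(\T^d)$ into $L^2([0,2\pi]^d\times\R^d)$. Hence $\mathcal W^*p\mathcal W\ge\inf p$. This operator is given by \eqref{weyl} with $\check p$ replaced by $e^{-h^2|z|^2/(4\ell^2)}\,(\Gamma^2*_x\check p)$. It therefore differs from $\op(p)$ by $O((\ell+h^2\ell^{-2})[p]_1)$. Take $\ell=h^{2/3}$.
\end{proof}

\subsection{Quoted results}\label{s.classical}

The following results are usually stated on $\R^d$. They hold on $\T^d$ with the same proofs.

\emph{Commutators} \cite[Lemma 2.100]{BCD}. We have
\begin{align}
\|([b,\Delta_h]\d_{x_j}y)_h\|_r&\lesssim|\nabla b|_\infty\|y\|_r+|\nabla y|_\infty\|b\|_r,&&r>0,\label{com1}\\
\|([b,\Delta_h]\d_{x_j}y)_h\|_r&\lesssim\|b\|_m\|y\|_r,&&m>d/2+1,\quad0\le r\le m .\label{com2}
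\end{align}
The second estimate follows from the cases $r=0$ and $r=m$ by interpolation.

\emph{Moser's estimate} \cite[Chapter 2]{BCD}, \cite{Tay}. For smooth $b$ and $r>0$,
\[
\|b(\cdot,u)\|_r\le C(|u|_\infty)(1+\|u\|_r).
\]
The constant is linear in a $C^k$ norm of $b$ on a bounded set, with $k$ depending only on $r$ and $d$. For $r>d/2$, the map $u\mapsto b(\cdot,u)$ is Lipschitz on bounded subsets of $H^r$.

\emph{Symmetrizable systems} \cite[Chapter 7]{Me2}, \cite[Chapter 5]{Tay}. Suppose that, for $(t,x,u)$ in an open set $\mathcal O$ and $|\xi|=1$, there is a smooth positive definite Hermitian matrix $\Sigma$ such that $\Sigma A$ is Hermitian. Then a smooth datum with graph in $\mathcal O$ generates a smooth local solution. This solution can be continued as long as it is bounded in $H^m$ for some $m>d/2+1$ and its graph stays in a compact subset of $\mathcal O$.

\end{document}
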